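\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\title{{\bfseries Real numerical surfaces of degree $d$\\ with extremal Betti numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
By the classical restrictions, the real part of a real surface of degree $d$ in $\CP^3$ satisfies $b_0\leq\frac{5}{12}d^3+O(d^2)$ and $b_1\leq\frac56d^3+O(d^2)$. These restrictions involve only the Hodge numbers. We show that both constants are attained by simply connected minimal surfaces which have the Hodge numbers of a surface of degree $d$, and which are homeomorphic to it when $d$ is odd. For odd $d$ we also find the largest value of $b_1$ among all real algebraic surfaces of this homeomorphism type: exactly if $d\equiv5,7\bmod 8$, and within $2$ otherwise. The surfaces are bidouble covers in which two of the three branch curves are close to each other. The problem for surfaces embedded in $\CP^3$ remains open.
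\end{abstract}

\section{Introduction}

In this text a \textit{surface} is a connected nonsingular complex projective surface. It is \textit{real} if it is given with an antiholomorphic involution, whose fixed locus is denoted by $\R X$. Betti numbers $b_i$ are taken with coefficients in $\Z/2\Z$, and $b_*$ is their sum. Homeomorphisms between surfaces are required to preserve the complex orientations.

We need three classical restrictions on a real surface $X$ (see \cite{DegKhar}).
\\\\\textbf{Smith--Thom:} $b_*(\R X)\leq b_*(X)$, and the difference is even.
\\\\\textbf{Comessatti--Petrovsky--Oleinik:} $2-h^{1,1}(X)\leq\chi(\R X)\leq h^{1,1}(X)$.
\\\\\textbf{Rokhlin:} if $b_*(\R X)=b_*(X)$, then $\chi(\R X)$ is congruent to the signature $\sigma(X)$ modulo $16$.
\\\\When $X$ is simply connected, the first two give
\begin{equation}
b_0(\R X)\leq\tfrac12\left(h^{2,0}(X)+h^{1,1}(X)+1\right),
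\label{eq0}
\end{equation}
\begin{equation}
b_1(\R X)\leq h^{2,0}(X)+h^{1,1}(X).
\label{eq1}
\end{equation}
A surface of degree $d$ in $\CP^3$ is simply connected and has
\begin{equation}
h^{2,0}=\binom{d-1}{3},\qquad h^{1,1}=4h^{2,0}+2d^2-5d+4.
\label{hodge}
\end{equation}
Any simply connected surface satisfying (\ref{hodge}) will be called a \textit{numerical surface of degree $d$}. For such a surface, (\ref{eq0}) and (\ref{eq1}) read
\begin{equation}
b_0(\R X)\leq\frac{5}{12}d^3-\frac32d^2+\frac{25}{12}d,\tag{1'}
\end{equation}
\begin{equation}
b_1(\R X)\leq\frac56d^3-3d^2+\frac{25}{6}d-1.\tag{2'}
\end{equation}

\begin{question}
How far are the bounds $(1')$ and $(2')$ from being sharp?
\end{question}

For surfaces in $\CP^3$ this is the subject of Questions 1 and 2 in A.~Renaudineau's paper \cite{Ren14}, and the answer is unknown for $d\geq5$. O.~Viro had conjectured the stronger bound $b_1(\R X)\leq h^{1,1}(X)$, which was disproved by I.~Itenberg \cite{Ite93}. In degree $6$, F.~Bihan \cite{Bih01} obtained $b_1=88$ and Renaudineau \cite{Ren14} obtained $b_1=90$. In large degree, the works of Bihan \cite{Bih03a,Bih03b} and E.~Brugall\'e \cite{Bru06} give surfaces with $b_0\sim\frac38d^3$ and surfaces with $b_1\sim\frac34d^3$. For numerical surfaces, Bihan \cite{Bih99} settled the case of $b_1$ in degree $5$ by constructing a numerical quintic with $b_1=47$. We refer to \cite{Kha05} for a survey.

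Bounds (\ref{eq0}) and (\ref{eq1}) are asymptotically sharp for double planes \cite{Bru06}, and (\ref{eq1}) is asymptotically sharp for surfaces of tridegree $(2k,2l,2)$ in $(\CP^1)^3$ \cite{Ren15}. In these families the ratio $h^{1,1}/h^{2,0}$ tends to $6$. Blowing up a real point adds $1$ to both sides of (\ref{eq1}), so the difficulty is to make this ratio smaller. Here we bring it down to $4$, its limit value for surfaces in $\CP^3$.

\begin{theorem}
\label{thmHodge}
Let $p\geq2$ be even and let $h\geq4p+16$. There exists a simply connected real surface $X$ with $h^{2,0}(X)=p$, $h^{1,1}(X)=h$ and
$$
b_1(\R X)\geq p+h-2.
$$
If $p$ is not divisible by $8$, then $p+h-2$ is the maximum of $b_1(\R X)$ over all simply connected real surfaces with these Hodge numbers.
\end{theorem}

\begin{theorem}
\label{thmHomeo}
For every odd $d\geq5$, there exists a real surface $X$ homeomorphic to a surface of degree $d$ in $\CP^3$ and such that
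$$
b_1(\R X)\geq\frac56d^3-3d^2+\frac{25}{6}d-3.
$$
If $d\equiv5$ or $7\bmod 8$, this number is the maximum of $b_1(\R X)$ over all real surfaces of this homeomorphism type.
\end{theorem}

The surfaces of Theorem \ref{thmHomeo} are not minimal. At the price of an error of order $d^2$, one can use minimal surfaces and treat the number of components as well.

\begin{theorem}
\label{thmMinimal}
For every $d\geq10$, there exists a numerical surface $X$ of degree $d$ with ample canonical class, carrying two real structures whose real parts $\R X_+$ and $\R X_-$ satisfy
$$
b_1(\R X_+)\geq\frac56d^3-8d^2,\qquad b_0(\R X_-)\geq\frac{5}{12}d^3-5d^2.
$$
If $d$ is odd, then $X$ is homeomorphic to a surface of degree $d$ in $\CP^3$.
\end{theorem}

Thus no restriction depending only on the Hodge numbers, or on the homeomorphism type of the complex surface, can lower the constants $\frac5{12}$ and $\frac56$. We stress that our surfaces do not lie in $\CP^3$ (see Remark \ref{scope}). For embedded surfaces we do not improve the constants $\frac38$ and $\frac34$.

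Section \ref{covers} collects known facts on bidouble covers, and Section \ref{euler} estimates the Betti numbers of their real parts. In Section \ref{construction} we build two real rational curves on $\CP^1\times\CP^1$ by induction, double one of them, and take the bidouble cover branched along the three resulting curves.

\section{Bidouble covers}
\label{covers}

Let $W$ be a surface, and let $D_1,D_2,D_3$ be nonempty nonsingular curves on $W$ which meet transversally two by two and have no common point. Put $D=D_1+D_2+D_3$. Assume that $D_i$ is the zero divisor of a section $s_i$ of $M\otimes N_i^{2}$, where $M,N_1,N_2,N_3$ are line bundles. For $\{i,j,k\}=\{1,2,3\}$, put $L_i=M\otimes N_j\otimes N_k$, so that $s_js_k$ is a section of $L_i^2$.

\begin{definition}
The bidouble cover $\pi:X\rightarrow W$ defined by $(s_1,s_2,s_3)$ is the subvariety of $L_1\oplus L_2\oplus L_3$ with equations
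$$
z_i^2=s_js_k,\qquad z_iz_j=s_kz_k.
$$
\end{definition}

Over the set where $s_3\neq0$, one can eliminate $z_3$, and the equations become
\begin{equation}
z_1^2=s_2s_3,\qquad z_2^2=s_1s_3.
\label{local}
\end{equation}
The same holds after a permutation of the indices. Hence $X$ is nonsingular and $\pi$ is a Galois cover with group $(\Z/2\Z)^2$. The monodromies around $D_1,D_2,D_3$ are the three nonzero elements of this group; in particular $X$ is connected.

\begin{proposition}$($see \cite{Cat84}, \cite{Par91}$)$
\label{invariants}
\\One has $2K_X=\pi^*(2K_W+D)$, and
$$
K_X^2=(2K_W+D)^2,\qquad
\chi(\OO_X)=4\chi(\OO_W)+\frac12\sum_{i=1}^3L_i\cdot(L_i+K_W).
$$
\end{proposition}

To compute fundamental groups, we use the following special case of a result of M.~Nori.

\begin{proposition}$($see \cite[Proposition 3.27]{Nor83}$)$
\label{nori}
\\Let $C\cup C'$ be a curve with normal crossings on a surface $W$, where $C$ and $C'$ have no common component. Suppose that every component of $C$ is nonsingular and has positive self-intersection. Then the kernel of $\pi_1(W\setminus(C\cup C'))\rightarrow\pi_1(W\setminus C')$ is abelian.
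\end{proposition}

\section{Euler characteristic of the real part of a bidouble cover}
\label{euler}

From now on, the Euler characteristic $\chi$ of a topological space is taken with compact supports. It is additive, and it agrees with the usual one for compact semialgebraic sets and for open semialgebraic subsets of $\R W$.

Suppose that $W$, the bundles $M,N_i$ and the sections $s_i$ are real. Then $X$ is real. Being a section of the square of a real line bundle, each product $s_is_j$ has a sign at every point of $\R W$. Put
$$
R=\{w\in\R W\ \vert\ s_is_j(w)>0\mbox{ for all }i\neq j\}.
$$

\begin{proposition}
\label{realcover}
Suppose that $\R W$ is connected and that $\R D$ is not empty. Let $v$ be the number of real double points of $D$. Then
$$
\chi(\R X)=4\chi(R)-v,\qquad b_0(\R X)\geq\chi(R),\qquad b_1(\R X)\geq v-2\chi(R).
$$
\end{proposition}

\begin{proof}
By (\ref{local}), the image of $\R X$ is the closure $\overline R$ of $R$. This closure is a half-plane near each nonsingular real point of $D$, and a single quadrant near each real double point. So $\overline R$ is a compact $2$-manifold with interior $R$, and its boundary is a union of circles carrying $v$ corners. A point has $4$ real preimages if it lies in $R$, one if it is a corner, and $2$ if it is any other boundary point. The boundary without its corners has Euler characteristic $-v$. Hence
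$$
\chi(\R X)=4\chi(R)-2v+v.
$$
Every component of $\overline R$ has a nonempty boundary, so its Euler characteristic is at most $1$. Therefore $b_0(\R X)\geq b_0(\overline R)\geq\chi(R)$. The last inequality follows from $b_1(\R X)=2b_0(\R X)-\chi(\R X)$.
\end{proof}

\begin{remark}
\label{twist}
Replacing $s_3$ by $-s_3$ does not change the complex surface, as one sees by multiplying $z_1$ and $z_2$ by $\sqrt{-1}$. This gives a second real structure on $X$.
\end{remark}

\section{Construction of surfaces with extremal Betti numbers}
\label{construction}

\begin{proposition}
\label{main}
Let $n\geq3$ be odd, let $m\geq1$, and let $0\leq t<\min(6m,n-2)$. There exists a simply connected surface $X$ with ample canonical class such that
$$
h^{2,0}(X)=n+3m-4,\qquad h^{1,1}(X)=4n+18m-6+t,
$$
and which carries two real structures with
$$
b_1(\R X_+)\geq5n+6m+3-t,\qquad b_0(\R X_-)\geq\frac{5n+3}{2}-t.
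$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmHodge}]
Take $n=p+1$, $m=1$ and $t=0$. Then $h^{2,0}=p$, $h^{1,1}=4p+16$, and
$$
b_1(\R X_+)\geq5p+14=h^{2,0}+h^{1,1}-2.
$$
Blow up $h-4p-16$ real points. Each blow-up adds $1$ to $h^{1,1}$ and to $b_1(\R X)$, and changes neither $h^{2,0}$ nor the fundamental group. This proves the first assertion.

Now let $X$ be any simply connected real surface with $h^{2,0}=p$ and $h^{1,1}=h$. Then $b_*(X)=2+2p+h$ and $\sigma(X)=2+2p-h$. The Smith--Thom congruence gives $b_1(\R X)\equiv h\bmod2$, which excludes the value $p+h-1$. Suppose that $b_1(\R X)=p+h$. Since $2b_1(\R X)=b_*(\R X)-\chi(\R X)$, we must have $b_*(\R X)=b_*(X)$ and $\chi(\R X)=2-h$. The Rokhlin congruence then gives $2p\equiv0\bmod16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHomeo}]
Let $d$ be odd. The signature $d(4-d^2)/3$ of a numerical surface of degree $d$ is odd. Its intersection form is therefore odd and indefinite, and is determined by its rank and signature. By Freedman's theorem \cite{Fre82}, two closed simply connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic. Conversely, the intersection form of a simply connected surface determines its Hodge numbers. So the numerical surfaces of degree $d$ are exactly the surfaces homeomorphic to a surface of degree $d$ in $\CP^3$.

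Write $d=2k+1$. Then $p=\binom{d-1}{3}=\frac23k(k-1)(2k-1)$ is even, and it is divisible by $8$ only if $d\equiv1$ or $3\bmod8$. Since $2d^2-5d+4\geq16$, Theorem \ref{thmHodge} applies to the Hodge numbers (\ref{hodge}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMinimal}]
Let $p$ and $h$ be the numbers (\ref{hodge}), and put
$$
\delta=h-4p-16=2d^2-5d-12.
$$
Write $\delta=6(m-1)+t$ with $0\leq t\leq11$ and $m\equiv p+1\bmod2$, and put $n=p+4-3m$. Then $n$ is odd. For $d\geq10$ one has $m\geq2$ and
$$
n\geq p+1-\frac\delta2=\binom{d-1}{3}-d^2+\frac52d+7\geq16.
$$
So Proposition \ref{main} applies, and gives a surface with Hodge numbers $p$ and $h$. As $p+h=5n+21m-10+t$, we get
\begin{align*}
p+h-b_1(\R X_+)&\leq15(m-1)+2t+2\leq\tfrac52\delta+2\leq5d^2,\\
\tfrac12(p+h+1)-b_0(\R X_-)&\leq\tfrac12\left(21(m-1)+3t+9\right)\leq\tfrac74\delta+\tfrac92\leq\tfrac72d^2.
\end{align*}
The numbers $p+h$ and $\frac12(p+h+1)$ are the right-hand sides of $(2')$ and $(1')$, whence the two inequalities. The last assertion was shown in the previous proof.
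\end{proof}

It remains to prove Proposition \ref{main}. Put $Q=\CP^1\times\CP^1$, with affine coordinates $(x,y)$ and with the real structure for which $\R Q=\RP^1\times\RP^1$. A form of bidegree $(k,l)$ has degree $k$ in $x$ and degree $l$ in $y$. A real form whose two degrees are even has a sign at every point of $\R Q$. The lines $\{x\}\times\CP^1$ are called \textit{vertical}.

We will use twice the following consequence of Bertini's theorem. Let $f$ and $g$ be forms of the same bidegree, such that $g$ does not vanish at any singular point of $\{f=0\}$. Then $\{f+\varepsilon g=0\}$ is nonsingular for all small $\varepsilon\neq0$.

\subsection{The auxiliary curves $A$ and $B$}

Let $A$ be the curve of bidegree $(1,3)$ defined by
$$
a(x,y)=x\,\ell(y)-y,\qquad\mbox{where }\ \ell(y)=(y^2-1)(y-2).
$$
It is the graph of a rational function of $y$, so it is nonsingular and isomorphic to $\CP^1$.

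\begin{proposition}
\label{curves}
For every odd $n\geq1$, there exists a real form $b$ of bidegree $(n,1)$ with the following properties. The curve $B=\{b=0\}$ is nonsingular and meets $A$ transversally in $3n+1$ points, all real. The subsets $U_+=\{ab>0\}$ and $U_-=\{ab<0\}$ of $\R Q$ satisfy
$$
\chi(U_+)=\frac{n-1}{2},\qquad\chi(U_-)=\frac{5n+3}{2}.
$$
\end{proposition}

\begin{proof}
Note that $A\cdot B=3n+1$. If all intersection points are real and transversal, then
$$
\chi(U_+)+\chi(U_-)=-\chi(\R A\cup\R B)=3n+1.
$$
So it is enough to compute $\chi(U_+)$.

Consider a real point $q\in A\cap B$ with finite abscissa, and suppose that the vertical line through $q$ meets $A$ in three distinct real points. The restriction of $ab$ to this line has a double zero at $q$. We say that $q$ is \textit{good} if this restriction is negative on both sides of $q$. We prove the proposition by induction on $n$, together with the existence of a good point. The induction is a small perturbation argument in the manner of Harnack.

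\medskip
\noindent\textit{The case $n=1$.} Take $b=x-y$. The points of $A\cap B$ are the points $(c,c)$ with $c=0$ or $\ell(c)=1$. Since $\ell(0)=2$, the equation $\ell(c)=1$ has one root in each of the intervals $(-1,0)$, $(0,1)$ and $(2,+\infty)$. So there are four distinct real intersection points.

For each of these four values of $c$, one has $ab(x,c)=\ell(c)(x-c)^2$ with $\ell(c)>0$. On every other circle $\RP^1\times\{y\}$, the form $ab$ has two simple zeros. In both cases $U_+$ meets the circle in one open interval. Hence $\chi(U_+)=-\chi(\RP^1)=0$.

Let $c$ be the root greater than $2$. The cubic $a(c,y)$ has a positive leading coefficient, and its values at $y=-1,1,2$ are $1,-1,-2$. So it has three real roots, of which $c$ is the largest. Thus $a(c,y)(c-y)$ is negative on both sides of $y=c$, and $(c,c)$ is good.

\medskip
\noindent\textit{From $n$ to $n+2$.} Let $x_0$ be the abscissa of a good point. Choose $x_1<x_0<x_2$ so close to $x_0$ that every vertical line over $[x_1,x_2]$ meets $A$ in three distinct real points, and that no other point of $A\cap B$ lies over $[x_1,x_2]$. Put
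$$
\tilde b=(x-x_1)(x-x_2)\,b.
$$
The curve $\{\tilde b=0\}$ meets $A$ transversally in $3n+7$ real points. Its only singular points are the two real points $q_1,q_2$ of $B$ with abscissas $x_1,x_2$, and they do not lie on $A$.

The set $\{a\tilde b>0\}$ is the union of the part of $U_+$ which is not over $[x_1,x_2]$ and of the part of $U_-$ which is over $(x_1,x_2)$. For $x\neq x_0$ in $[x_1,x_2]$, the circle $\{x\}\times\RP^1$ meets each of $U_+$ and $U_-$ in two open intervals. For $x=x_0$, it meets $U_+$ in one open interval and $U_-$ in two. So the part of $U_+$ over $[x_1,x_2]$ has Euler characteristic $-1$, and the part of $U_-$ over $(x_1,x_2)$ has Euler characteristic $2$. Therefore
$$
\chi(\{a\tilde b>0\})=\chi(U_+)+3.
$$
Choose a real form $g$ of bidegree $(n+2,1)$ such that $ag$ is positive at $q_1$ and at $q_2$. Put $b'=\tilde b+\varepsilon g$, with $\varepsilon>0$ small. The curve $B'=\{b'=0\}$ is nonsingular and meets $A$ transversally in $3(n+2)+1$ real points. Near each $q_i$, the perturbation joins the two opposite sectors where $a\tilde b>0$. Elsewhere it changes the set $\{a\tilde b>0\}$ by an isotopy. Hence
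$$
\chi(\{ab'>0\})=\chi(U_+)+3-2=\frac{(n+2)-1}{2}.
$$

We still have to find a good point for $B'$. The curve $\R A$ cuts the circle $\{x_1\}\times\RP^1$ into three arcs. Let $J$ be one of them which does not contain $q_1$. Thicken $J$ to a thin rectangle with two vertical sides and two sides on $\R A$. For small $\varepsilon$, the curve $\R B'$ meets this rectangle in a single arc, joining two points $r$ and $r'$ of $A\cap B'$. This arc divides the rectangle into a left part and a right part, on which $ab'$ has opposite signs.

The curve $B'$ is nonsingular of bidegree $(n+2,1)$, so it meets each vertical line exactly once. Thus $r$ and $r'$ have different abscissas, say $x(r)<x(r')$. For the same reason, the vertical segment of the rectangle through $r$ does not meet the arc again, and so it lies in the left part. Likewise, the vertical segment through $r'$ lies in the right part. So $ab'$ is negative along one of these two segments, and one of the points $r$, $r'$ is good.
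\end{proof}

\subsection{The surface $X$}

Let $n,m,t$ be as in Proposition \ref{main}, and let $b$ be given by Proposition \ref{curves}.

\medskip
\noindent\textit{The branch curves.} Choose $6m$ distinct points on $\R A$, exactly $t$ of which lie on $B$. The bundle $\OO_Q(2m-1,3)$ has degree $6m$ on $A\simeq\CP^1$, and $H^1(Q,\OO_Q(2m-2,0))=0$. So there is a real form $g$ of bidegree $(2m-1,3)$ which cuts out exactly these points on $A$. Let $\alpha(x)$ be a real polynomial of degree $2m-2$ with simple roots and positive on $\R$. For small $\varepsilon>0$, put
$$
a'=\alpha a+\varepsilon g,\qquad A'=\{a'=0\}.
$$
The singular points of $\{\alpha a=0\}$ are nonreal points of $A$, so $g$ does not vanish there. Hence $A'$ is nonsingular. Being ample, it is also connected. It meets $A$ transversally at the $6m$ chosen points. The restriction of $\alpha a$ to $B$ has only simple zeros, of which $3n+1$ are real, and the same is then true for $a'$.

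So $A$, $A'$ and $B$ meet transversally two by two, and they have exactly $t$ common points, all real. Let $W$ be the blow-up of $Q$ at these points, with exceptional divisor $E=E_1+\dots+E_t$. These points only serve to adjust $h^{1,1}$, a device taken from \cite{Cat99}. Let $e$ be a real section of $\OO_W(E)$ defining $E$, and put
$$
s_1=a/e,\qquad s_2=a'/e,\qquad s_3=\pm b/e.
$$
These sections define the strict transforms $D_1,D_2,D_3$ of $A,A',B$. All the degrees of $a$, $a'$ and $b$ are odd. So we are in the situation of Sections \ref{covers} and \ref{euler}, with $M=\OO(1,1)\otimes\OO_W(-E)$. Let $X$ be the bidouble cover, and let $\R X_\pm$ be the real part corresponding to the sign chosen in $s_3$ (see Remark \ref{twist}).

\medskip
\noindent\textit{The fundamental group.} The complement $Q\setminus A$ is a bundle over $\CP^1$ with fiber $\C$, so it is simply connected. It is a Zariski open subset of $W\setminus D_1$, which is therefore simply connected too. Moreover
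$$
D_2^2=6(2m-1)-t>0,\qquad D_3^2=2n-t>0.
$$
By Proposition \ref{nori}, the group $\pi_1(W\setminus D)$ is abelian. We conclude as in \cite{Cat84}. This group is generated by meridians $\gamma_1,\gamma_2,\gamma_3$ of the three curves. Its subgroup $\pi_1(X\setminus\pi^{-1}(D))$ is the kernel of the monodromy, and is generated by $2\gamma_1$, $2\gamma_2$, $2\gamma_3$ and $\gamma_1+\gamma_2+\gamma_3$. A general vertical line gives the relation $3\gamma_1+3\gamma_2+\gamma_3=0$, so the last generator is superfluous. The subgroup surjects onto $\pi_1(X)$, where the elements $2\gamma_i$ become trivial. Hence $X$ is simply connected.

\medskip
\noindent\textit{The Hodge numbers.} The class $2K_W+D$ is $(n+2m-4,3)-E$, and the classes $L_1,L_2,L_3$ are
$$
\left(\tfrac{n+2m-1}{2},2\right)-E,\qquad\left(\tfrac{n+1}{2},2\right)-E,\qquad(m,3)-E.
$$
For $L=(k,l)-E$ one has $\frac12L\cdot(L+K_W)=kl-k-l$. Proposition \ref{invariants} then gives
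$$
K_X^2=6(n+2m-4)-t,\qquad\chi(\OO_X)=n+3m-3.
$$
Since $X$ is simply connected, $h^{2,0}=\chi(\OO_X)-1$, and Noether's formula gives $h^{1,1}=10\chi(\OO_X)-K_X^2$. These are the announced values.

The $t$ blown-up points lie on $B$, hence on distinct vertical lines. Let $F_1,\dots,F_t$ be the strict transforms of these lines. Then
$$
2K_W+D=(n+2m-4-t,3)+F_1+\dots+F_t,
$$
where $n+2m-4-t>0$. This class has degree $1$ on each $E_j$, degree $2$ on each $F_j$, and positive degree on every other irreducible curve. Its square is positive. By the Nakai--Moishezon criterion it is ample, and so is $K_X$.

\medskip
\noindent\textit{The real parts.} The number of real double points of $D$ is
$$
v=2(3n+1)+6m-3t.
$$
Let $R_\pm$ be the set $R$ of Section \ref{euler} for the two choices of sign. Outside $E$, it is identified with $U_\pm\cap\{aa'>0\}$.

Choose a tubular neighborhood of $\R A$ in $\R Q$ which $\R B$ meets along fibers. For small $\varepsilon$, the curve $\R A'$ is a section of this neighborhood, and $\{aa'\leq0\}$ is the closed region between $\R A$ and $\R A'$. Over each component of $\R A\setminus(\R A'\cup\R B)$, the part of this region outside $\R A$ is homeomorphic to $(0,1)\times(0,1]$, and $ab$ has a constant sign on it. So $R_\pm\setminus E$ is obtained from $U_\pm$ by removing some of these pieces, each of which has Euler characteristic $0$.

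At a blown-up point, the curves $\R A$ and $\R A'$ are almost tangent. So $R_\pm\setminus E$ occupies exactly two opposite sectors among the six cut out by the three curves. Hence $R_\pm$ meets each $E_j$ in one open interval, and
$$
\chi(R_\pm)=\chi(U_\pm)-t.
$$
Finally, Propositions \ref{realcover} and \ref{curves} give
$$
b_1(\R X_+)\geq v-2\left(\frac{n-1}{2}-t\right)=5n+6m+3-t
$$
and
$$
b_0(\R X_-)\geq\frac{5n+3}{2}-t.
$$
This proves Proposition \ref{main}.\qed

\begin{remark}
For $m=1$ and $t=0$, the surfaces $X$ lie on the line $K_X^2=6\chi(\OO_X)-12$. They satisfy $\chi(\R X_+)=-4n-10=2-h^{1,1}(X)$, so they attain the lower Comessatti--Petrovsky--Oleinik bound. Their second real structure comes within $4$ of the integer part of the bound $(\ref{eq0})$. For odd $p\geq5$ and $h\geq4p+22$, taking $m=2$, $t=0$ and blowing up real points gives $b_1(\R X)\geq p+h-17$.
\end{remark}

\begin{remark}
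\label{scope}
The canonical class of $X$ has degree $6$ on the preimage of a general vertical line, whereas the canonical class of a surface of degree $d$ in $\CP^3$ is divisible by $d-4$. So for $d\geq11$ the surfaces of Theorem \ref{thmMinimal} cannot be deformed to surfaces in $\CP^3$. We do not know whether the constants $\frac5{12}$ and $\frac56$ are attained in $\CP^3$, nor whether the bound $(2')$ itself is attained by a numerical surface of degree $d\geq9$ with $d\equiv1$ or $3\bmod8$.
\end{remark}

\end{document}
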